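\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks

\begin{document}

\title{Predicting the $\Lambda_b\to\Lambda_c^*\tau\bar\nu_\tau$ decays with leptoquarks without form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leptoquark predictions for $\Lambda_b\to\Lambda_c^*(2595,2625)\tau^-\bar\nu_\tau$ rely on form factors that lattice QCD provides only near zero recoil. We show that normalized observables do not need this input once the two charm states are summed. Through first order in $\Lambda_{\rm QCD}/m_{c,b}$, and to all orders in $\alpha_s$, the summed distribution is proportional to the free quark distribution at the same $q^2$. This holds for arbitrary four-fermion interactions, and all subleading Isgur-Wise functions drop out. The lepton flavor universality ratios therefore obey $R_{\Lambda_c^*}(q^2)=R_{\Lambda_c}(q^2)$ up to second-order power corrections. We calculate the second-order term that dominates near zero recoil. We then show that the angular distributions of the muon modes fix the $1/m_c$ corrections to all orders, up to discrete signs. Only terms of order $\Lambda_{\rm QCD}^2/(m_bm_c)$ and radiative corrections remain. Closed expressions are given for the $U_1$ and $S_1$ leptoquarks and compared with lattice QCD.
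\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Semitauonic $b$ decays remain one of the main hints of new physics (NP) beyond the standard model (SM). The averages of the lepton flavor universality (LFU) ratios, $R_D=0.358(24)$ and $R_{D^*}=0.281(11)$, lie above the SM values $0.296(4)$ and $0.254(5)$ \cite{HFLAV}. The experimental situation is reviewed in \cite{Prim}. Among the proposed explanations are the vector leptoquark (LQ) $U_1$ and the scalar LQ $S_1$ \cite{Sakaki,Angelescu}. Either one would also modify every other $b\to c\tau\bar\nu_\tau$ decay.

The narrow baryons $\Lambda_c^*(2595)$ and $\Lambda_c^*(2625)$, with $J^P=\frac12^-$ and $\frac32^-$, offer such a test, and LHCb is projected to measure $R_{\Lambda_c^*}$ to $5$--$7\%$ \cite{RMP,Endo}. Haritha, Jain and Mawlong \cite{HJM} analyzed these channels in the two LQ models and identified the LFU ratio as the most sensitive observable. Like the effective theory study \cite{Du}, their analysis uses the lattice QCD (LQCD) form factors of \cite{MR}. It is therefore confined to the region near zero recoil, which contains a small part of the rate.

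In the literature, the rest of the spectrum has been described with quark models, with sum rules \cite{SR}, or with heavy quark effective theory (HQET). The first-order HQET form factors were obtained in \cite{LS,Boer,PR}. They contain three unknown functions besides the leading Isgur-Wise function. Leibovich and Stewart \cite{LS} observed numerically that the summed rate is less sensitive to one of them, and a fit to muon data was proposed in \cite{Boer}. The first-order form factors describe LQCD poorly \cite{PR}, which led to the addition of $1/m_c^2$ terms with further unknown functions \cite{DiRisi}. The closest work to ours is that of Endo, Iguro and Mishima \cite{Endo}, who extended the $b\to c$ semileptonic sum rule \cite{EndoHQ} to excited hadrons. Their starting relation holds at equal recoil for infinitely heavy quarks. For physical hadrons they find sizable violations that depend on poorly known form factors. They also note that their small-velocity construction cannot connect excited states to ground states.

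In this work we remove the first-order violation in the $\Lambda_b$ channels by comparing rates at equal $q^2$. The resulting sum rule connects the $\Lambda_c^*$ doublet directly to $\Lambda_c$. We also obtain the leading zero recoil correction, and a factorized form that contains all powers of $1/m_c$. We use several known ideas: conservation of the light helicity \cite{IWY}, reparametrization invariance \cite{LM}, and the form of $\Lambda_b$ matrix elements for a static $b$ quark \cite{MRR,Nieves}. For the ground state, the reduction to one function is due to Georgi, Grinstein and Wise \cite{GGW}, and the role of the quark velocity transfer to Neubert \cite{Neubert}. Duality for the sum over all charm states in the small-velocity limit was studied in \cite{BGM}. To our knowledge, its first-order validity for each excited multiplet at arbitrary recoil, and the factorized form, are new.

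Section \ref{sec:2} contains the framework and the derivations. In Sec.~\ref{sec:3} we evaluate the $q^2$-spectra in the LQ models and compare them with LQCD. We conclude in Sec.~\ref{sec:4}.

\section{Theoretical Model}
\label{sec:2}

\subsection{Effective Hamiltonian}

With $g=1+C_{V_L}$, we write
\begin{equation}
\mathcal H_{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}\left[gO_{V_L}+C_{V_R}O_{V_R}+C_{S_L}O_{S_L}+C_{S_R}O_{S_R}+C_TO_T\right]+{\rm h.c.},
\end{equation}
where
\begin{gather}
O_{V_{L,R}}=(\bar c\gamma^\mu P_{L,R}b)(\bar\ell\gamma_\mu P_L\nu),\qquad
O_{S_{L,R}}=(\bar cP_{L,R}b)(\bar\ell P_L\nu),\nonumber\\
O_T=(\bar c\sigma^{\mu\nu}P_Lb)(\bar\ell\sigma_{\mu\nu}P_L\nu).
\end{gather}
The coefficients may be complex. We assume that NP affects only the $\tau$ mode, and we neglect $m_\mu$.

We work in the dilepton rest frame, with the $z$ axis along the baryon momenta. The angle between the charged lepton and $-\hat z$ is $\theta_\ell$. After contraction with the lepton bilinears, every amplitude has the form $\langle X|\bar c\,\Omega\,b|\Lambda_b\rangle$. The Dirac matrix $\Omega$ depends on the couplings and the lepton variables, but not on the charm state $X$. In Secs.~\ref{sec:2-3} and \ref{sec:2-4} it is arbitrary, so those results also cover right-handed or massive neutrinos.

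\subsection{Leptoquark models}

Let $h_{L,R}^{ij}$ and $g_{L,R}^{ij}$ be the couplings of $U_1$ and $S_1$ to quark generation $i$ and lepton generation $j$. With $\mathcal C=V_{tb}/(2\sqrt2G_FV_{cb}M_{\rm LQ}^2)$, the coefficients at the LQ scale are \cite{Sakaki,HJM}
\begin{align}
U_1:&\quad C_{V_L}=\mathcal C\,h_L^{23}h_L^{33*},&C_{S_R}&=-2\,\mathcal C\,h_L^{23}h_R^{33*},\\
S_1:&\quad C_{V_L}=\tfrac12\mathcal C\,g_L^{33}g_L^{23*},&C_{S_L}&=-4C_T=-\tfrac12\mathcal C\,g_L^{33}g_R^{23*}.
\end{align}
For $M_{\rm LQ}=2$ TeV, evolution to $m_b$ turns the last relation into $C_{S_L}=-8.9\,C_T$ \cite{HJM}. Neither model generates $C_{V_R}$.

\subsection{Hadronic matrix elements}
\label{sec:2-3}

The light degrees of freedom have spin-parity $0^+$ in $\Lambda_b$. We take the two $\Lambda_c^*$ states to form the $1^-$ doublet and treat them as stable. Let $M_1$ be the $\Lambda_b$ mass and $\bar M=(M_{1/2}+2M_{3/2})/3$. We define
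\begin{equation}
q=M_1v-\bar Mv',\qquad w=v\cdot v',
\end{equation}
and denote by $w_X$ the recoil computed from $M_X$ at the same $q^2$. We count $\epsilon_Q\sim\Lambda_{\rm QCD}/m_Q$ and write $\epsilon$ for either flavor. Since $\epsilon_b<\epsilon_c$, the symbol $O(\epsilon_b\epsilon_c)$ includes $\epsilon_b^2$.

States have the mass-independent normalization, and $\sum_su\bar u=\slashed v+1$. The summed rate is governed by
\begin{equation}
W[\Omega]=\frac12\sum_X\nu_X\sum_{\rm spins}\left|\langle X|\bar c\,\Omega\,b|\Lambda_b\rangle\right|^2,\qquad
\nu_X=\frac{M_X^2\sqrt{w_X^2-1}}{\bar M^2\sqrt{w^2-1}},
\label{eq:W}
\end{equation}
where $\nu_X$ is the relative phase space weight.

We first consider a fixed $w>1$. The hyperfine splitting is of order $\Lambda_{\rm QCD}^2/m_c$, so $w_X-w$ and $\nu_X-1$ are $O(\epsilon^2)$. To first order, we may therefore apply a unitary Clebsch-Gordan transformation to the sum in Eq.~(\ref{eq:W}). It becomes a sum over the $z$ components $\lambda$ of the light angular momentum and $s'$ of the charm spin.

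The current is matched onto the HQET fields $h\equiv h_v^{(b)}$ and $h'\equiv h_{v'}^{(c)}$ as
\begin{equation}
\bar c\,\Omega\,b=\bar h'\left[\hat\Omega(v,v')+B_\mu\,iD^\mu-i\overleftarrow D^\mu B'_\mu\right]h+O(\epsilon^2).
\label{eq:match}
\end{equation}
At tree level $\hat\Omega=\Omega$, $B_\mu=\Omega\gamma_\mu/2m_b$ and $B'_\mu=\gamma_\mu\Omega/2m_c$. The one-loop $\hat\Omega$ for all currents is collected in \cite{BLPR}. Reparametrization invariance fixes $B$ and $B'$ to all orders in $\alpha_s$ \cite{LM,Neubert}. For any residual momenta with $v\cdot k=v'\cdot k'=0$, it states that
\begin{equation}
\bar u(v')\left[\hat\Omega(v,v')+B\cdot k+B'\cdot k'\right]u(v)=\bar u(v_c)\,\hat\Omega(v_b,v_c)\,u(v_b)+O(\epsilon^2),
\label{eq:rpi}
\end{equation}
where $v_b=v+k/m_b$ and $v_c=v'+k'/m_c$. To Eq.~(\ref{eq:match}) one must add the time-ordered products of its first term with the kinetic and chromomagnetic operators.

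Heavy quark spin symmetry writes each of these matrix elements as a spinor bilinear times a tensor that describes the light degrees of freedom. Consider the group $O(2)$ of rotations about $z$ and reflections in planes containing $z$. It leaves $v$, $v'$ and the initial light state invariant. It also leaves the final $\lambda=0$ state invariant, because $1^-$ has natural parity. For $\lambda=0$ the light tensors must therefore be $O(2)$ invariants. This determines the four types of terms.

(i) The leading operator gives $\xi(w)\,\delta_{\lambda0}\,\bar u(v')\hat\Omega u(v)$. For the doublet, $\xi=\sigma(w)\sqrt{w^2-1}$ in the notation of \cite{LS}. We assume $\xi\neq0$.

(ii) The kinetic operators are scalars and do not act on the heavy quark spins. They only replace $\xi$ by $\tilde\xi=\xi+O(\epsilon)$.

(iii) The chromomagnetic operators involve an antisymmetric light tensor. The only invariant one is $v^\mu v'^\nu-v^\nu v'^\mu$, since the transverse Levi-Civita tensor is odd under reflections. It is contracted with $(1+\slashed v)\sigma_{\mu\nu}(1+\slashed v)$ or with the same expression for $v'$. The first vanishes against $v^\mu$ and the second against $v'^\mu$. These terms are thus absent for $\lambda=0$.

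(iv) The derivatives $iD^\mu$ and $-i\overleftarrow D^\mu$ give invariant vectors $\xi k^\mu$ and $\xi k'^\mu$, which lie in the plane of $v$ and $v'$. The equations of motion and translation invariance require
\begin{equation}
v\cdot k=0,\qquad v'\cdot k'=0,\qquad k-k'=\bar\Lambda v-\bar\Lambda'v',
\label{eq:eom}
\end{equation}
where $\bar\Lambda$ and $\bar\Lambda'$ are the initial and final light energies. These are four equations for four components, with the solution
\begin{equation}
k=\frac{\bar\Lambda'-w\bar\Lambda}{w^2-1}(v'-wv),\qquad k'=\frac{\bar\Lambda-w\bar\Lambda'}{w^2-1}(v-wv').
\label{eq:k}
\end{equation}

Combining (i)--(iv) with Eq.~(\ref{eq:rpi}), the amplitudes are
\begin{equation}
\mathcal A_{\lambda=0}=\tilde\xi\,\bar u(v_c)\hat\Omega(v_b,v_c)u(v_b)+O(\epsilon^2),\qquad\mathcal A_{\lambda\neq0}=O(\epsilon).
\label{eq:amp}
\end{equation}
All the unknown subleading functions reside in $\mathcal A_{\lambda\neq0}$. Different values of $\lambda$ do not interfere in the sum, so these functions enter $W$ only at second order.

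It remains to identify $v_b$ and $v_c$. The momenta $p_Q=m_Qv_Q$ obey $p_Q^2=m_Q^2+O(\Lambda_{\rm QCD}^2)$. By Eq.~(\ref{eq:eom}) they also obey
\begin{equation}
p_b-p_c=(m_b+\bar\Lambda)v-(m_c+\bar\Lambda')v'=q+O(\Lambda_{\rm QCD}^2/m_Q).
\end{equation}
Up to relative terms $O(\epsilon^2)$, these are the kinematic conditions for a free quark decay with momentum transfer $q$. Their Jacobian in the $(t,z)$ plane is proportional to $\sqrt{w^2-1}$ and is nonzero. We may thus use the exact free quark velocities in Eq.~(\ref{eq:amp}), which gives
\begin{equation}
W[\Omega]=\frac{\mathcal N}{2}\,{\rm Tr}\!\left[(\slashed v_c+1)\,\hat\Omega\,(\slashed v_b+1)\,\bar{\hat\Omega}\right]+O(\epsilon^2),\qquad m_bv_b-m_cv_c=q.
\label{eq:main}
\end{equation}
Here $\bar\Omega=\gamma^0\Omega^\dagger\gamma^0$ and $\mathcal N=\tilde\xi^2$. In the dilepton frame, $v_b$ and $v_c$ depend only on $q^2$ and the quark masses. All hadronic information is in the factor $\mathcal N(q^2)$.

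The derivation used only the $0^+$ initial light state and the natural parity of the final one. Equation (\ref{eq:main}) therefore holds for every natural parity multiplet, including the ground state $\Lambda_c$, and for the corresponding $\Xi_b$ decays.

The cancellation can be checked with the explicit form factors in Eqs.~(2.18) and (2.19) of \cite{LS}. There the summed transverse vector rate is proportional to $(w+1)[6d_{V_1}^2+f^2+3l_{V_4}^2]$, with $f=2(w-1)l_{V_1}-l_{V_4}$ and $l_{V_4}=O(\epsilon)$. Absorbing the kinetic terms into $\sigma$, one has
\begin{gather}
\sqrt3\,d_{V_1}/\sigma=w-1+3a_c+a_b-Z,\qquad f/\sigma=2(w-1)+2a_b+Z,\nonumber\\
a_c=\frac{w\bar\Lambda'-\bar\Lambda}{2m_c},\quad a_b=\frac{w\bar\Lambda-\bar\Lambda'}{2m_b},\quad Z=\frac{(w^2-1)\sigma_1+(w-1)\phi^{(c)}_{\rm mag}}{m_c\,\sigma}.
\end{gather}
The unknown $Z$ cancels at first order, leaving $6\sigma^2(w^2-1)(v_b\cdot v_c-1)$ with $v_b\cdot v_c=w+2a_c+2a_b$. This is Eq.~(\ref{eq:main}). The transverse axial and longitudinal vector rates of \cite{LS}, and the scalar and pseudoscalar form factors of \cite{PR}, reproduce it in the same way.

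\subsection{Parametrization of higher-order terms}
\label{sec:2-4}

The largest terms omitted in Eq.~(\ref{eq:main}) are those of order $\epsilon_c^2$. We now include all pure powers of $\epsilon_c$. We use tree-level matching and regard $W$ as a double series in $\epsilon_b$ and $\epsilon_c$ at fixed $w>1$.

For $\epsilon_b=0$ and any $m_c$, the $b$ spin symmetry gives \cite{MRR}
\begin{equation}
\langle X,\lambda_X|\bar c\,\Omega\,b|\Lambda_b,s\rangle=\bar\psi_{X,\lambda_X}\,\Omega\,u(v,s).
\end{equation}
The Dirac spinor $\psi$ has spin $\lambda_X$ along $z$, so it vanishes unless $\lambda_X=\pm\frac12$. In the chiral basis we write $\psi_{+1/2}=(\eta_1\!\uparrow,\eta_2\!\uparrow)$. Reflection then gives $\psi_{-1/2}=(\eta_2\!\downarrow,\eta_1\!\downarrow)$ up to a phase, and time reversal allows $\eta_{1,2}$ to be chosen real. Absorbing $\nu_X$ into them, we find
\begin{equation}
\sum_{\lambda_X}\psi\bar\psi=\slashed P_X+\mu_X,\qquad P_X=\tfrac12\left(\eta_1^2+\eta_2^2,\,0,\,0,\,\eta_2^2-\eta_1^2\right),\qquad\mu_X=\eta_1\eta_2.
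\label{eq:pure}
\end{equation}
In particular $\mu_X^2=P_X^2$. With $\rho_c=\sum_X(\slashed P_X+\mu_X)$, the sum over states is
\begin{equation}
W(\epsilon_b=0)=\tfrac12{\rm Tr}\left[\rho_c\,\Omega\,(\slashed v+1)\bar\Omega\right].
\label{eq:axis1}
\end{equation}
This form holds for each $X$ separately, so the hyperfine splitting of $v'$ is included. The splitting $\delta M$ also shifts the rapidity of $\Lambda_b$ in the dilepton frame. That shift has size $\delta M/(M_1\sqrt{w^2-1})=O(\epsilon_b\epsilon_c)$.

For $\epsilon_c=0$, the charm spin symmetry gives amplitudes $\bar u(v',s')\Omega\psi'_{\lambda,s}$, where $\psi'$ has spin $s-\lambda$. Hence
\begin{equation}
W(\epsilon_c=0)=\tfrac12{\rm Tr}\left[(\slashed v'+1)\,\Omega\,\rho_b\,\bar\Omega\right],\qquad\rho_b=\sum\psi'\bar\psi'=\slashed P'+\mu'.
\label{eq:axis2}
\end{equation}
Here $\rho_b$ is the sum of two terms of the type (\ref{eq:pure}). One comes from $\lambda=0$, with $\eta_i=O(1)$. The other comes from $|\lambda|=1$, with $\eta_i'=O(\epsilon_b)$. Thus $P'^2-\mu'^2=(\eta_1\eta_2'-\eta_2\eta_1')^2=O(\epsilon_b^2)$, and to this accuracy $\rho_b$ is proportional to $\slashed v_b+1$ for some unit vector $v_b$.

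At leading order $\rho_c=\xi^2(\slashed v'+1)$ and $\rho_b=\xi^2(\slashed v+1)$. The expression ${\rm Tr}[\rho_c\Omega\rho_b\bar\Omega]/2\xi^2$ therefore reproduces both Eq.~(\ref{eq:axis1}) and Eq.~(\ref{eq:axis2}). Its difference from $W$ vanishes when either expansion parameter vanishes, so each remaining term contains $\epsilon_b\epsilon_c$. We obtain
\begin{equation}
W[\Omega]=\frac{\mathcal N}{2}\,{\rm Tr}\left[(\slashed v_c+\kappa)\,\Omega\,(\slashed v_b+1)\,\bar\Omega\right]+O(\epsilon_b\epsilon_c,\alpha_s),
\label{eq:fact}
\end{equation}
with $v_Q=(\cosh y_Q,0,0,\sinh y_Q)$. The triangle inequality for the timelike vectors $P_X$ gives $|\kappa|\le1$.

All pure powers of $1/m_c$ are now contained in $\mathcal N$, the two rapidities and $\kappa$. By Eq.~(\ref{eq:main}), to first order $\kappa=1$ and the rapidities take their free quark values. The same equation shows that the replacement $\Omega\to\hat\Omega(v_b,v_c)$ reduces the radiative remainder to $O(\alpha_s\epsilon^2)$.

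\subsection{Helicity amplitudes}
\label{sec:2-5}

From here on we set $C_{V_R}=0$ and write the formulas with tree-level matching. In terms of two-component fields, the required matrix elements are
\begin{equation}
V^0=\langle c_L^\dagger b_L\rangle,\quad\vec V=\langle c_L^\dagger\vec\sigma b_L\rangle,\quad S_L=\langle c_R^\dagger b_L\rangle,\quad S_R=\langle c_L^\dagger b_R\rangle,\quad\vec T=\langle c_R^\dagger\vec\sigma b_L\rangle.
\end{equation}
We denote by $\langle A,B\rangle$ the sum of $A^*B$ with the weights of Eq.~(\ref{eq:W}), including a sum over vector indices, and write $\|A\|^2=\langle A,A\rangle$.

Equation (\ref{eq:fact}) amounts to the spin sums
\begin{align}
\textstyle\sum b_{L,R}b_{L,R}^\dagger&=e^{\mp y_b\sigma^3},&\textstyle\sum b_Lb_R^\dagger&=1,\nonumber\\
\textstyle\sum c_{L,R}c_{L,R}^\dagger&=e^{\mp y_c\sigma^3},&\textstyle\sum c_Lc_R^\dagger&=\kappa.
\end{align}
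Each product is then a $2\times2$ trace, and we find
\begin{align}
\|V^0\|^2&=\mathcal N\chi,&\|\vec V\|^2&=\mathcal N(\chi+2\omega),&\|\vec T\|^2&=\mathcal N(2\chi+\omega),\nonumber\\
\|S_{L,R}\|^2&=\mathcal N\omega,&\langle V^0,S_R\rangle&=\mathcal N\alpha,&\langle S_L,S_R\rangle&=\mathcal N\kappa,\nonumber\\
\langle V^0,S_L\rangle&=\mathcal N\beta,&\langle\vec V,\vec T\rangle&=3\mathcal N\beta,
\label{eq:gram}
\end{align}
where
\begin{equation}
\chi=\cosh(y_b+y_c),\quad\omega=\cosh(y_c-y_b),\quad\alpha=\cosh y_c,\quad\beta=\kappa\cosh y_b.
\end{equation}
The free quark values are $\kappa=1$, $\chi=2\alpha\beta-\omega$ and
\begin{equation}
\omega=\frac{m_b^2+m_c^2-q^2}{2m_bm_c},\qquad\alpha=\frac{m_b^2-m_c^2-q^2}{2m_c\sqrt{q^2}},\qquad\beta=\frac{m_b^2-m_c^2+q^2}{2m_b\sqrt{q^2}}.
\label{eq:quark}
\end{equation}

Near zero recoil $\mathcal N$ vanishes like $w^2-1$, so the second-order remainder in Eq.~(\ref{eq:main}) is relatively enhanced. Its value at $w=1$ can be calculated. The kinetic and chromomagnetic insertions vanish there, since a scalar or an axial vector cannot connect $0^+$ to $1^-$. By Eq.~(\ref{eq:k}), $\xi k$ and $\xi k'$ both tend to $\sigma(1)(\bar\Lambda'-\bar\Lambda)$ times the unit vector along $z$. Rotational invariance extends this to each Cartesian light polarization $j$. Up to an overall sign, and in agreement with \cite{LS},
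\begin{equation}
\mathcal A_j=\sigma(1)\,\bar u\left(\delta_c\gamma^j\Omega+\delta_b\Omega\gamma^j\right)u,\qquad\delta_Q=\frac{\bar\Lambda'-\bar\Lambda}{2m_Q}.
\end{equation}
Let $\delta_\pm=\delta_c\pm\delta_b$. In units of $\sigma(1)$, the amplitudes as matrices in heavy quark spin are
\begin{gather}
V^0=\delta_+\sigma^j,\qquad S_R=-S_L=\delta_-\sigma^j,\nonumber\\
V^i=\delta_+\delta^{ij}+i\delta_-\varepsilon^{jik}\sigma^k,\qquad T^i=-\delta_-\delta^{ij}-i\delta_+\varepsilon^{jik}\sigma^k.
\end{gather}
Summed over $j$, their products again follow the pattern of Eq.~(\ref{eq:gram}). They are included by shifting the free quark values as
\begin{equation}
(\chi,\omega,\alpha,\beta,\kappa)\to(\chi,\omega,\alpha,\beta,\kappa)+\frac{3}{w^2-1}\left(\delta_+^2,\ \delta_-^2,\ \delta_+\delta_-,\ -\delta_+\delta_-,\ -\delta_-^2\right).
\label{eq:shift}
\end{equation}

There is no double counting. The products in Eq.~(\ref{eq:gram}) do not depend on the direction of $z$, so at each order they are regular functions of $w$ at $w=1$. Equation (\ref{eq:main}) reproduces their zeroth and first orders, and its own second-order part vanishes at $w=1$. The true second-order term at $w=1$ is the square of the first-order amplitude, because the leading amplitude vanishes there.

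The hyperfine shifts $w_X-w$ are formally of the same order as this term. However, the Clebsch-Gordan coefficients for $\lambda=0$ make the two states contribute in the ratio $1:2$ for every $\Omega$. The shifts therefore cancel at leading order when $w$ is defined with $\bar M$. For $w-1\gtrsim\epsilon$, the power corrections left in the products after Eq.~(\ref{eq:shift}) are of order $\epsilon^2(w-1)$, $\epsilon^3$ and $\alpha_s\epsilon^2$.

\subsection{Decay distribution and observables}
\label{sec:2-6}

Let $x=m_\ell^2/q^2$. We denote by $\hat n$ the lepton direction and by $\vec e$ the circular polarization vector about it. In two-component form, $O_T=4(c_R^\dagger\vec\sigma b_L)\cdot(\ell_R^\dagger\vec\sigma\nu_L)$. The left- and right-handed components of the lepton spinor are in the ratio $1:\sqrt x$ for helicity $-\frac12$, and $\sqrt x:1$ for helicity $+\frac12$. The two amplitudes are thus
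\begin{align}
\mathcal M_-&=\sqrt2\,\vec e\cdot\left(g\vec V-4\sqrt x\,C_T\vec T\right),\nonumber\\
\mathcal M_+&=\sqrt x\,gV^0+C_{S_L}S_L+C_{S_R}S_R-\hat n\cdot\left(\sqrt x\,g\vec V-4C_T\vec T\right),
\end{align}
and the twofold distribution is
\begin{equation}
\frac{d^2\Gamma}{dq^2\,d\cos\theta_\ell}=\frac34K(1-x)^2\left(\|\mathcal M_+\|^2+\|\mathcal M_-\|^2\right),\qquad K=\frac{G_F^2|V_{cb}|^2q^2\bar M^2\sqrt{w^2-1}}{24\pi^3M_1}.
\label{eq:twofold}
\end{equation}
Integration over the angle gives $d\Gamma/dq^2=K(1-x)^2\mathcal N(\mathcal H_++\mathcal H_-)$, where
\begin{align}
\mathcal H_-&=|g|^2(\chi+2\omega)-24\sqrt x\,\beta\,{\rm Re}(gC_T^*)+16x(2\chi+\omega)|C_T|^2,\\
\mathcal H_+&=x|g|^2(2\chi+\omega)-12\sqrt x\,\beta\,{\rm Re}(gC_T^*)+8(2\chi+\omega)|C_T|^2\nonumber\\
&\quad+3\sqrt x\,{\rm Re}\left[g(\alpha C_{S_R}+\beta C_{S_L})^*\right]+\tfrac32\omega\left(|C_{S_L}|^2+|C_{S_R}|^2\right)+3\kappa\,{\rm Re}(C_{S_L}C_{S_R}^*).
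\end{align}
The LFU ratio of the summed rates and the $\tau$ polarization are
\begin{equation}
R_{\Lambda_c^*}(q^2)=(1-x)^2\,\frac{\mathcal H_++\mathcal H_-}{\chi+2\omega},\qquad P_L^\tau(q^2)=\frac{\mathcal H_+-\mathcal H_-}{\mathcal H_++\mathcal H_-}.
\label{eq:R}
\end{equation}
With Eqs.~(\ref{eq:quark}) and (\ref{eq:shift}), they contain no form factor.

The factor $\mathcal N$ cancels in any ratio of rates at fixed $q^2$, and Eq.~(\ref{eq:main}) applies to both $\Lambda_c^*$ and $\Lambda_c$. For arbitrary NP, and to all orders in $\alpha_s$, we therefore have the sum rule
\begin{equation}
\mathcal O_{\Lambda_c^*}(q^2)=\mathcal O_{\Lambda_c}(q^2)+O(\epsilon^2),\qquad\mathcal O=R,\ A_{FB}^\tau,\ F_H^\tau,\ P_L^\tau.
\label{eq:sumrule}
\end{equation}
Here $A_{FB}$ is the forward-backward asymmetry and $F_H=\langle5P_2(\cos\theta_\ell)+1\rangle$ is the flat term \cite{Boer}. The absolute remainder in the angle-integrated rates stays $O(\epsilon^2)$ up to zero recoil. We can thus also integrate over $q^2$ to obtain
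\begin{equation}
R_{\Lambda_c^*}=\int_{m_\tau^2}dq^2\,R_{\Lambda_c}(q^2)\,\frac{1}{\Gamma_\mu}\frac{d\Gamma_\mu}{dq^2}+O(\epsilon^2),
\label{eq:integrated}
\end{equation}
where $\Gamma_\mu$ is the muonic rate into the doublet. Every quantity in this relation is measurable.

We finally show that the muon modes determine the parameters of Eq.~(\ref{eq:fact}). Their distribution has the general form
\begin{equation}
\frac1K\frac{d^2\Gamma_\mu}{dq^2\,d\cos\theta_\ell}=\frac34L\sin^2\theta_\ell+\frac38U(1+\cos^2\theta_\ell)+\frac34D\cos\theta_\ell.
\label{eq:mu}
\end{equation}
Equation (\ref{eq:twofold}) gives $L=\mathcal N\chi$, $U=2\mathcal N\omega$ and $D=2\mathcal N\sinh(y_c-y_b)$. Taking the branch $y_b+y_c>0$ of the heavy quark limit, we invert these as
\begin{equation}
\mathcal N=\tfrac12\sqrt{U^2-D^2},\quad\chi=\frac L{\mathcal N},\quad\omega=\frac U{2\mathcal N},\quad2\cosh^2y_{c,b}=1+\chi\omega\pm\frac{D\sqrt{\chi^2-1}}{2\mathcal N}.
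\label{eq:invert}
\end{equation}
The parameter $\kappa$ requires the contributions $U_X$ and $D_X$ of the separate states:
\begin{equation}
\mathcal N\kappa=\tfrac12\sum_Xs_X\sqrt{U_X^2-D_X^2}+O(\epsilon_b\epsilon_c,\alpha_s),\qquad s_X={\rm sign}\,\mu_X.
\label{eq:kappa}
\end{equation}
For $\epsilon_b=0$ this is the relation $\mu_X^2=P_X^2$ of Eq.~(\ref{eq:pure}). For $\epsilon_c=0$, the two vectors $(U_X,D_X)$ are parallel at leading order and $s_X=1$. Since the square root is homogeneous, the right-hand side then equals $\mathcal N$ through first order in $\epsilon_b$. This agrees with $\kappa=1$ and establishes the stated remainder.

By continuity, $s_X$ can change only where $U_X=|D_X|$. For $\Lambda_c^*(2595)$, parity requires $\eta_1=-\eta_2$ at zero recoil, so $s_X=-1$ near the endpoint.

The $U_1$ operators contain only $c_L$, so this model does not depend on $\kappa$. Using $F_H^\mu=3U/[2(L+U)]$, we obtain
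\begin{equation}
\frac{R^{U_1}_{\Lambda_c^*}(q^2)}{(1-x)^2}=|g|^2\left[1+x(2-F_H^\mu)\right]+\frac{3\sqrt x\,\alpha}{\chi+2\omega}{\rm Re}(gC_{S_R}^*)+\frac{F_H^\mu}{2}|C_{S_R}|^2+O(\epsilon_b\epsilon_c,\alpha_s).
\label{eq:U1}
\end{equation}
In the SM, the flat term of the muon mode alone fixes $R_{\Lambda_c^*}(q^2)$ to all orders in $1/m_c$. For $S_1$, the interference with the SM is proportional to $\beta$ and also needs Eq.~(\ref{eq:kappa}).

\section{Numerical analysis and $q^2$-spectra}
\label{sec:3}

The numbers in this section are direct evaluations of the tree-level formulas above. We use the pole masses $m_b=4.78$ GeV and $m_c=1.38$ GeV, and $\bar\Lambda'-\bar\Lambda=0.29$ GeV, which correspond to the inputs of \cite{PR}. The other masses are $M_1=5.6196$ GeV, $M_{1/2}=2.59225$ GeV, $M_{3/2}=2.6280$ GeV and $m_\tau=1.77693$ GeV. We write
\begin{align}
R^{U_1}/R^{\rm SM}&=|g|^2+u_1\,{\rm Re}(gC_{S_R}^*)+u_2|C_{S_R}|^2,\nonumber\\
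R^{S_1}/R^{\rm SM}&=|g|^2+t_1\,{\rm Re}(gC_{S_L}^*)+t_2|C_{S_L}|^2,
\end{align}
with $C_{S_L}=-8.9\,C_T$. The results are listed in Table \ref{tab:spectra}. Only its last row lies in the range $w\lesssim1.05$ covered by LQCD.

\begin{table}[h]
\caption{Predictions for the summed doublet from Eq.~(\ref{eq:R}). The column $R^{\rm SM}_{\rm quark}$ uses Eq.~(\ref{eq:quark}) alone. The later columns include Eq.~(\ref{eq:shift}).}
\label{tab:spectra}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$q^2$ (GeV$^2$)&$w$&$R^{\rm SM}_{\rm quark}$&$R^{\rm SM}$&$P_L^{\tau,\rm SM}$&$u_1$&$u_2$&$t_1$&$t_2$\\\hline
4&1.171&0.097&0.097&$+0.09$&0.39&0.11&0.36&0.29\\
5&1.137&0.258&0.258&$-0.05$&0.42&0.15&0.41&0.32\\
6&1.103&0.383&0.384&$-0.17$&0.43&0.19&0.44&0.35\\
7&1.069&0.475&0.477&$-0.26$&0.44&0.22&0.43&0.38\\
8&1.035&0.541&0.548&$-0.34$&0.43&0.25&0.31&0.40
\end{tabular}
\end{ruledtabular}
\end{table}

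The zero recoil term changes the SM ratio by about $1\%$ or less at these points. The real best-fit couplings of \cite{HJM} are $(C_{V_L},C_{S_R})=(0.0646,0.0086)$ for $U_1$ and $(C_{V_L},C_{S_L})=(0.0699,-0.0077)$ for $S_1$. In all five rows they give
\begin{equation}
R^{U_1}/R^{\rm SM}=1.137,\qquad R^{S_1}/R^{\rm SM}=1.141\text{--}1.142.
\end{equation}
The enhancement found in \cite{HJM}, and the near degeneracy of the two models, thus persist across the spectrum.

The integrated ratio needs the shape of the muon spectrum. As an illustration, we take the large-$N_c$ form $\sigma\propto1-1.6(w-1)$ of \cite{LS}. A trapezoidal sum in steps of 1 GeV$^2$ then gives $R^{\rm SM}_{\Lambda_c^*}\approx0.12$. This lies between the quark model based estimates $0.15$ and $0.11$ for the separate states \cite{PR}.

We next compare with LQCD at $q^2=7.6$ GeV$^2$, where $w=1.048$. We use the nominal central parameters and endpoint relations of \cite{MR}, as tabulated in \cite{HJM}. Let $q_\pm=\sqrt{(M_1\pm M_X)^2-q^2}$ and $r_\pm=(M_1\pm M_X)/\sqrt{q^2}$. The products in Eq.~(\ref{eq:gram}) are the Euclidean products of the entries in Table \ref{tab:amps}, with each state weighted by $q_+q_-$. The scalar matrix elements follow from the equations of motion, with the quark masses given above.

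\begin{table}[h]
\caption{Independent amplitudes in terms of the LQCD form factors, in a common normalization. Semicolons separate the two parities. The sign of the $\tilde h_{\perp'}$ entry is immaterial at the precision of Table \ref{tab:lattice}.}
\label{tab:amps}
\begin{ruledtabular}
\begin{tabular}{ccc}
&$\Lambda_c^*(2595)$&$\Lambda_c^*(2625)$\\\hline
$V^0$&$(f_0q_-r_+;\ g_0q_+r_-)$&$(f_0q_-r_-;\ g_0q_+r_+)/\sqrt6$\\
$V^3$&$(f_+q_+r_-;\ g_+q_-r_+)$&$(f_+q_+r_+;\ g_+q_-r_-)/\sqrt6$\\
$V^\perp$&$\sqrt2(f_\perp q_+;\ g_\perp q_-)$&$(f_\perp q_+/\sqrt3,\ f_{\perp'}q_+;\ g_\perp q_-/\sqrt3,\ g_{\perp'}q_-)$\\
$T^3$&$(-h_+q_+;\ \tilde h_+q_-)$&$(-h_+q_+;\ \tilde h_+q_-)/\sqrt6$\\
$T^\perp$&$\sqrt2(-h_\perp q_+r_-;\ \tilde h_\perp q_-r_+)$&$(-h_\perp q_+r_+/\sqrt3,\ -h_{\perp'}q_+r_+;\ \tilde h_\perp q_-r_-/\sqrt3,\ \tilde h_{\perp'}q_-r_-)$\\
$D_X$&$4f_\perp g_\perp q_+q_-$&$2(f_\perp g_\perp/3-f_{\perp'}g_{\perp'})q_+q_-$
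\end{tabular}
\end{ruledtabular}
\end{table}

To test Eq.~(\ref{eq:fact}), we treat the lattice muon distribution as data. In these units $L=84.3$, $U=96.7$ and $D=72.7$. The two terms of Eq.~(\ref{eq:kappa}) are $-11.5$ and $+13.0$. The first sign is the zero recoil one, since $U_X-|D_X|$ has no zero between this point and the endpoint. The second is that of the heavy quark limit. This input uses no timelike or tensor form factor.

\begin{table}[h]
\caption{Products in units of $\|\vec V\|^2$, and the SM ratio, at $q^2=7.6$ GeV$^2$.}
\label{tab:lattice}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&Free quark&With Eq.~(\ref{eq:shift})&Muon input&LQCD\\\hline
$\|V^0\|^2$&0.49&0.51&0.47&0.55\\
$\langle V^0,S_R\rangle$&0.34&0.34&0.35&0.34\\
$\|S_{L,R}\|^2$&0.25&0.25&0.27&0.23\\
$\|\vec T\|^2$&1.24&1.26&1.20&1.22\\
$\langle\vec V,\vec T\rangle$&0.64&0.39&0.03&$-0.01$\\
$\langle V^0,S_L\rangle$&0.21&0.13&0.01&0.07\\
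$\langle S_L,S_R\rangle$&0.20&0.14&0.01&0.11\\\hline
$R^{\rm SM}$&0.517&0.521&0.512&0.530
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:lattice} shows the comparison. All three predictions for $R^{\rm SM}$ agree with LQCD within $4\%$. The first four rows, which include everything needed for $U_1$, are already close to the lattice values at first order.

The vector-tensor interference behaves differently. Equation (\ref{eq:shift}) moves it toward the lattice value but leaves a large gap, consistent with the tension reported in \cite{PR}. The coefficient $t_1$ in Table \ref{tab:spectra} should therefore not be trusted near zero recoil. The muon input closes this gap and reproduces all seven products to about $0.1$ or better. Differences of that size are plausible for the omitted $\alpha_s$ and mixed terms. We have not propagated the lattice uncertainties, so this is only a consistency check.

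\section{Summary and Conclusion}
\label{sec:4}

We have derived predictions for the summed $\Lambda_b\to\Lambda_c^*(2595,2625)\tau^-\bar\nu_\tau$ decays that need no form factors. Through first order in the heavy quark expansion, and to all orders in $\alpha_s$, the doublet has the free quark distribution at the same $q^2$ up to a common factor. This gives the sum rules (\ref{eq:sumrule}) and (\ref{eq:integrated}) between excited and ground state baryons for arbitrary NP. They extend the relation of \cite{Endo} for these baryons by one order in $1/m_Q$, and the $U_1$ and $S_1$ predictions of \cite{HJM} beyond the zero recoil region. The enhanced second-order correction is given by Eq.~(\ref{eq:shift}). With muon data, Eqs.~(\ref{eq:fact}), (\ref{eq:invert}) and (\ref{eq:kappa}) include all pure powers of $1/m_c$.

The remainders we quote are orders in the heavy quark expansion and not numerical bounds. The cancellations require that the two states form a doublet and that their rates be summed. If that assignment fails, as questioned in \cite{Nieves}, Eq.~(\ref{eq:axis1}) still applies to each state, with an $O(\epsilon_b)$ remainder. Our tables omit the known one-loop corrections, which are included automatically when the ground state is used on the right-hand side of Eq.~(\ref{eq:sumrule}). A measurement of $L$, $U$ and $D$ for the two muon modes at LHCb would supply the hadronic input for testing both leptoquarks in these decays.

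\end{document}
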